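\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tube}{Tube}

\begin{document}

\title{Welded knots which no computable invariant can distinguish}
\author{Claude}
\date{Autonomous unpublished manuscript}

%%%%%%%%%% abstract %%%%%%%%%%
\begin{abstract}
We construct infinitely many welded knots on which every computable invariant of welded knots takes one and the same value.
Their groups have pairwise different ranks, and this remains true after the multiplexing of crossings with any non-zero weight.
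It follows that welded isotopy is undecidable, unlike the equivalence of classical knots or of virtual knots, and that the crossing number and the bridge number of a welded knot cannot be computed.
The Tube map turns these knots into infinitely many ribbon tori in the $4$-sphere which no computable invariant can distinguish.
\end{abstract}

\maketitle

%%%%%%%%%% Introduction %%%%%%%%%%
\section{Introduction}
A {\em virtual knot diagram} is an oriented closed plane curve in general position, each double point of which is declared to be a classical or a virtual crossing.
Two diagrams are {\em welded isotopic} if they are connected by classical and virtual Reidemeister moves and by the move OC, which exchanges two consecutive overcrossings.
The equivalence classes are called {\em welded knots}.
Classical knots form a subset of the welded knots~\cite{GPV}, and the knot group extends to an invariant $G(D)$ of welded knots~\cite{K}.

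H.A. Miyazawa, K. Wada and A. Yasuhara~\cite{MWY} associated to a diagram $D$ and an integer $m$ a new diagram $D(m)$, by the {\em multiplexing} of its crossings, and proved that this operation is well defined on welded knots.
Thus each invariant $I$ yields a family of invariants $D\mapsto I(D(m))$, and they proposed this as a source of new invariants.
The gain can be large.
The group $G(D(m))$ is the generalized knot group of A.J. Kelly~\cite{Kelly} and M. Wada~\cite{W}, which for $m\geq 2$ determines a classical knot up to reflection and reversal~\cite{NN}.

It is natural to ask whether invariants that can actually be calculated, obtained in this way or in any other way, suffice to classify welded knots.
For classical knots they do, since equivalence is decidable by the work of Haken, Hemion and Matveev~\cite{Mat}.
The same holds for virtual knots, by the work of Kuperberg and Manturov~\cite{Ku}, \cite[Chapter 2]{MI}.
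We are not aware of a published answer for welded knots.

In this paper, we show that the answer is negative in a strong sense.
There are welded knots $D_{0},D_{1},D_{2},\ldots$ such that {\em every} computable invariant takes the same value on all of them, although the ranks of their groups increase strictly (Theorem~\ref{th-main}).
The knots are chosen once and for all, and the invariant is not assumed to be derived from the group.
As applications, we show that welded isotopy is undecidable, that the crossing number and the bridge number are not computable (Corollary~\ref{cor-undecidable}), and that computable invariants fail in the same way for tori in $S^{4}$ (Corollary~\ref{cor-tori}).

The closest earlier results concern $n$-knots with $n\geq 3$, whose triviality is undecidable by a theorem of A. Nabutovsky and S. Weinberger~\cite{NW}.
F. Gonz\'alez-Acu\~na, C.McA. Gordon and J. Simon~\cite{GGS} derived this from a knot group with unsolvable word problem.
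Two difficulties arise for welded knots.
First, the group of a welded knot has a presentation with as many generators as relators, so there is little room to encode a computation.
(The group with unsolvable word problem of M. Kegel, S.Y. Li and Q. Ren~\cite{KLR} has three generators and nine relators.)
Section~\ref{sec-group} supplies a suitable group as an ingredient.
Second, equalities in the group have to be turned into welded isotopies, although the relation that closes up a knot depends on the whole diagram, including the part to be changed.
This is done in Lemma~\ref{lem-key}.

Several ideas are borrowed.
Our word diagrams are the cyclic $w$-graphs of B. Audoux, J.-B. Meilhan and A. Yasuhara~\cite{AMY}.
The use of recursively inseparable sets in group presentations follows C.F. Miller~\cite{Mil}, and the subgroup $M$ in Section~\ref{sec-group} is that of K.A. Mihailova~\cite{Mih}.
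Coprime periods were used by T. Kanenobu~\cite{Kan} to obtain several relations from a single one.
Amalgams with the non-abelian group of order $21$ appear in the work of F. Gonz\'alez-Acu\~na and J.M. Montesinos~\cite{GM} on ends of knot groups.

We write $g^{h}=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$.
The {\em rank} of a group is the least number of its generators.

%%%%%%%%%% Computable invariants %%%%%%%%%%
\section{Computable invariants of welded knots}
\label{sec-statements}
Diagrams are given to algorithms as Gauss diagrams.
A {\em computable invariant} is an algorithm which returns a finite string for each virtual knot diagram, and returns the same string for welded isotopic diagrams.
No bound on the running time is imposed.
Examples are the Alexander polynomials and the numbers of colorings by finite quandles.
If $I$ is a computable invariant, then so is $D\mapsto I(D(m))$ by~\cite[Theorem 2.1]{MWY}.
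Our main result is the following.

\begin{theorem}
\label{th-main}
There are virtual knot diagrams $D_{0},D_{1},D_{2},\ldots$ with the following properties.
\begin{enumerate}
\item For each $j\geq 1$, no recursive set of diagrams contains every diagram welded isotopic to $D_{0}$ and no diagram welded isotopic to $D_{j}$.
In particular, $I(D_{j})=I(D_{0})$ for every computable invariant $I$.
\item For every non-zero integer $m$,
\[
\rank G(D_{0}(m))\leq 2<\rank G(D_{1}(m))<\rank G(D_{2}(m))<\cdots .
\]
In particular, no two of the diagrams $D_{j}(m)$ $(j\geq 0)$ are welded isotopic.
\end{enumerate}
\end{theorem}

Note that $D(1)=D$.
The proof is given in Section~\ref{sec-proof}.

The {\em crossing number} of a welded knot is the least number of classical crossings in its diagrams.
The {\em bridge number} is the least number of arcs which contain an overcrossing, where arcs end at undercrossings.
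For a knot with non-cyclic group, both numbers are at least the rank of the group.

\begin{corollary}
\label{cor-undecidable}
\begin{enumerate}
\item For each non-zero integer $m$, there is no algorithm which decides whether a given diagram is welded isotopic to $D_{0}(m)$.
\item No computable function of the numbers of crossings of two welded isotopic diagrams bounds the number of moves needed to connect their Gauss diagrams.
\item The crossing number and the bridge number of welded knots are not computable.
\end{enumerate}
\end{corollary}

\begin{proof}
An algorithm as in (1), applied to $D(m)$, would be a computable invariant of $D$ with different values on $D_{0}$ and $D_{1}$.
Only finitely many moves apply to a Gauss diagram, so a bound as in (2) would contradict (1).
The two numbers in (3) are unbounded on the knots $D_{j}$, while a computable invariant is constant on them.
\end{proof}

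S. Satoh~\cite{S} associated to a diagram $D$ an explicitly constructed ribbon torus $\Tube(D)$ in $S^{4}$, whose group is $G(D)$ and whose isotopy class depends only on the welded isotopy class of $D$.
A computable isotopy invariant of tori, given for instance as locally flat subcomplexes of triangulations of $S^{4}$, therefore induces a computable invariant of welded knots.
This gives the following.

\begin{corollary}
\label{cor-tori}
The ribbon tori $\Tube(D_{j})$ $(j\geq 0)$ have pairwise non-isomorphic groups, and every computable isotopy invariant of tori in $S^{4}$ takes the same value on all of them.
\end{corollary}

\begin{remark}
Theorem~\ref{th-main}(1) also covers real-valued invariants which can be computed to any prescribed precision.
If such an invariant had different values on $D_{0}$ and $D_{j}$, then comparing a sufficiently good approximation with a fixed rational number would define a recursive set as in (1).
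\end{remark}

\begin{remark}
The knot $D_{0}$ is non-trivial.
Our argument does not decide whether the {\em trivial} welded knot can be recognized by an algorithm.
\end{remark}

%%%%%%%%%% Word diagrams %%%%%%%%%%
\section{Word diagrams and their groups}
\label{sec-word}
Recall that welded knots correspond to Gauss diagrams modulo the Reidemeister moves R1--3 and the exchange of adjacent arrow tails, which is the move OC; see~\cite{GPV,AMY}.
Arrows point from overcrossings to undercrossings.

A {\em word diagram} is an oriented cycle
\[
x_{1}\xrightarrow{w_{1}}x_{2}\xrightarrow{w_{2}}\cdots\xrightarrow{w_{n-1}}x_{n}\xrightarrow{w_{n}}x_{n+1}=x_{1},
\]
whose edges are labeled by words $w_{i}$ in the vertices $x_{1},\ldots,x_{n}$ and their inverses.
It defines a Gauss diagram as follows.
Thicken each vertex to a small interval.
For each letter $x_{j}^{\varepsilon}$ of $w_{i}$, draw an arrow of sign $\varepsilon$ with tail in the interval $x_{j}$ and head on the $i$th edge, so that the heads appear in the order of the letters.
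The order of the tails in an interval is irrelevant because of OC.
Thus a word diagram $D$ represents a welded knot, and
\[
G(D)=\langle x_{1},\ldots,x_{n}\mid x_{i+1}=x_{i}^{w_{i}}\ (i=1,\ldots,n)\rangle .
\]
We call $x_{i+1}=x_{i}^{w_{i}}$ the {\em relation of the $i$th edge}.
The multiplexed diagram $D(m)$ is obtained by replacing each letter $x_{j}^{\varepsilon}$ with the word $x_{j}^{m\varepsilon}$.

The following moves are standard~\cite{AMY,MY}.

\begin{lemma}
\label{lem-moves}
The following changes of a word diagram, and their inverses, are realized by welded isotopy.
\begin{enumerate}
\item[(W1)] Reduce a label freely.
\item[(W2)] Split a vertex $x$ into two vertices $x,x^{*}$ joined by an edge with empty label, and change any chosen occurrences of $x$ in the labels into $x^{*}$.
\item[(W3)] Replace the label of one edge by a word which is equal to it modulo the relations of the {\em other} edges.
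\end{enumerate}
\end{lemma}

\begin{proof}
Move (W1) consists of OC and R2, and (W2) needs only OC.

By R2, R3 and OC, the tail of an arrow $\alpha$ can be pushed backwards through the head of a different arrow with letter $z^{\varepsilon}$, at the cost of placing new heads with letters $z^{-\varepsilon}$ and $z^{\varepsilon}$ just before and just after the head of $\alpha$.
Suppose that $\alpha$ has its tail at $x_{i+1}$ and that its head is not on the $i$th edge.
Pushing the tail through the whole $i$th edge changes the letter $x_{i+1}$ of $\alpha$ into $w_{i}^{-1}x_{i}w_{i}$.
Together with (W1), this allows us to insert $(x_{i+1}^{-1}x_{i}^{w_{i}})^{\pm1}$ anywhere in the label of any other edge.
This gives (W3).
\end{proof}

We also need the following description of the generalized knot groups, which goes back to Wada~\cite{W}.

\begin{lemma}
\label{lem-root}
For a word diagram $D$ as above,
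\[
G(D(m))\cong\langle G(D),\tau\mid \tau^{m}=x_{1},\ [\tau,w_{1}\cdots w_{n}]=1\rangle .
\]
\end{lemma}

\begin{proof}
Write $\xi_{i}$ for the generators of $G(D(m))$, and add generators $x_{i}=\xi_{i}^{m}$.
The relations become $\xi_{i+1}=\xi_{i}^{w_{i}}$, where $w_{i}$ is the original word in the $x_{j}$.
They imply the relations of $G(D)$.
Once these are added, the relations $x_{i}=\xi_{i}^{m}$ with $i\geq 2$ are redundant.
Now eliminate $\xi_{2},\ldots,\xi_{n}$ and put $\tau=\xi_{1}$.
\end{proof}

%%%%%%%%%% A quotient %%%%%%%%%%
\section{A quotient of a Baumslag--Solitar group}
\label{sec-group}
Fix disjoint recursively enumerable sets $S_{0},S_{1}$ of natural numbers such that no recursive set contains $S_{0}$ and is disjoint from $S_{1}$.
Such sets exist by a theorem of Kleene; see~\cite[Section 7.7]{R}.
The aim of this section is the following.

\begin{proposition}
\label{prop-group}
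There are words $\lambda$, $v_{*}$ and a computable sequence of words $v_{0},v_{1},\ldots$ in two letters $a,t$ such that the group
\[
G=\langle a,t\mid t^{-1}a^{2}t=a^{3},\ [t,\lambda]=1\rangle
\]
has the following properties.
\begin{enumerate}
\item In $G$, we have $v_{j}=1$ for $j\in S_{0}$ and $v_{j}=v_{*}$ for $j\in S_{1}$.
\item There is a quotient $\overline{G}$ of $G$ in which $\lambda=1$, the element $t$ has infinite order, and $[t,[t,v_{*}]]$ has order $3$.
\end{enumerate}
\end{proposition}

We first encode $S_{0}$ and $S_{1}$ by finitely many commutation relations.
We then choose $\lambda$ so that the single relation $[t,\lambda]=1$ implies all of them.

\subsection{The commutation relations}
The group
\[
\langle\omega_{*},\omega_{0},\omega_{1},\ldots\mid\omega_{j}=1\ (j\in S_{0}),\ \omega_{j}=\omega_{*}\ (j\in S_{1})\rangle
\]
is recursively presented, and $\omega_{*}\neq 1$ in it.
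The Higman--Neumann--Neumann construction embeds it in a recursively presented group with two generators, sending the $\omega_{j}$ to a computable sequence of words.
By Higman's theorem, every finitely generated recursively presented group embeds in a finitely presented group.
(See~\cite[Theorems IV.3.1 and IV.7.1]{LS}.)
Hence there are a group
\[
A=\langle\gamma_{1},\ldots,\gamma_{r}\mid R_{1},\ldots,R_{l}\rangle,
\]
a word $U_{*}$ and a computable sequence of words $U_{0},U_{1},\ldots$ such that in $A$
\begin{equation}
\label{eq-U}
U_{*}\neq 1,\qquad U_{j}=1\ \ (j\in S_{0}),\qquad U_{j}=U_{*}\ \ (j\in S_{1}).
\end{equation}

Let $H=\langle p_{2},p_{3}\mid p_{2}^{3},p_{3}^{3}\rangle\times\langle p_{4},p_{5}\mid p_{4}^{3},p_{5}^{3}\rangle$.
Choose words $X_{1},\ldots,X_{r}$ in $p_{2},p_{3}$ which form a basis of a free subgroup, and let $X'_{1},\ldots,X'_{r}$ be the same words in $p_{4},p_{5}$.
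For a word $U$ in the $\gamma_{i}$, let $U(X)$ be obtained by substituting $X_{i}$ for $\gamma_{i}$.
Let $M<H$ be generated by the elements $X_{i}X'_{i}$ and $R_{j}(X)$.
The two projections of $\langle X_{1},\ldots,X_{r}\rangle\times\langle X'_{1},\ldots,X'_{r}\rangle$ to its factors induce two homomorphisms to $A$.
They agree on $M$ but not on $U_{*}(X)$, so $U_{*}(X)\notin M$.

Let $P$ be the semidirect product of $H$ with the $\mathbb{F}_{3}$-vector space whose basis is the set of cosets $Mg$ $(g\in H)$.
Let $p_{1}\in P$ be the basis element $M$.
Then $p_{1},\ldots,p_{5}$ and $[p_{1}^{\pm1},U_{*}(X)]$ have order $3$, and the words
\begin{equation}
\label{eq-rel}
[p_{i},p_{j}]\ \ (i=2,3;\ j=4,5),\qquad [p_{1},X_{i}X'_{i}],\qquad [p_{1},R_{j}(X)]
\end{equation}
are trivial in $P$.
List these words as $\rho_{1},\ldots,\rho_{h}$.
Each of them has the form
\[
\rho_{j}=[p_{i(j)},W_{j}],\qquad\text{where $W_{j}$ involves only letters $p_{i}$ with $i>i(j)$.}
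\]

\subsection{The word $\lambda$}
Let $B=\langle a,t\mid t^{-1}a^{2}t=a^{3}\rangle$ and $a_{k}=t^{-k}at^{k}$.
The kernel of the exponent sum of $t$ is
\[
N=\langle a_{k}\ (k\in\Z)\mid a_{k+1}^{2}=a_{k}^{3}\ (k\in\Z)\rangle .
\]
For $i\leq j$, let $N[i,j]=\langle a_{i},\ldots,a_{j}\rangle$.
Since $a_{i}^{3^{j-i}}=a_{j}^{2^{j-i}}$ whenever $i\leq j$, we have that
\begin{equation}
\label{eq-central}
\text{$a_{i}^{3^{n}}$ and $a_{j}^{2^{n}}$ centralize $N[i,j]$ for $n\geq j-i$.}
\end{equation}
Put
\[
y_{k}=[a_{k},a_{k+1}],\qquad u_{k}=[a_{k},a_{k+1}^{-1}a_{k}a_{k+1}],\qquad
z_{i}=a_{10}^{-i}\,y_{i}\,a_{10}^{i}\quad(1\leq i\leq 5).
\]
Because $a_{k+1}^{2}$ commutes with $a_{k}$, conjugation by $a_{k+1}$ exchanges $a_{k}$ and $a_{k+1}^{-1}a_{k}a_{k+1}$.
Hence it inverts both $y_{k}$ and $u_{k}$.

For a word $w$ in the $p_{i}$, let $w(z)$ be obtained by substituting $z_{i}$ for $p_{i}$.
Put $L=h+9$ and
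\[
\sigma_{j}=t^{i(j)-j}\rho_{j}(z)\,t^{j-i(j)},\qquad \lambda=\sigma_{1}\sigma_{2}\cdots\sigma_{h}\,u_{L}.
\]
By the form of $\rho_{j}$, we can write
\begin{equation}
\label{eq-sigma}
\sigma_{j}=[e_{j}^{-1}y_{j}e_{j},V_{j}]\qquad\text{with } e_{j},V_{j}\in N[j+1,L].
\end{equation}
For a word $U$ in the $\gamma_{i}$, let $v_{U}=[p_{1},U(X)](z)$.
We set $v_{*}=v_{U_{*}}$ and $v_{j}=v_{U_{j}}$.

\begin{lemma}
\label{lem-extract}
The words $\rho_{1}(z),\ldots,\rho_{h}(z)$ are trivial in $G$.
\end{lemma}

\begin{proof}
All computations take place in $G$.

\noindent
{\bf Step 1: $\lambda$ is central}.~
Since $\lambda\in N[1,L+1]$, it commutes with $a_{1}^{3^{L}}$ and $a_{L+1}^{2^{L}}$ by~\eqref{eq-central}.
It also commutes with $t$, hence with $a^{3^{L}}$ and $a^{2^{L}}$, hence with $a$.

\noindent
{\bf Step 2: $y_{k}^{3}=1$ for all $k$}.~
The element $a_{L}^{2^{L}}$ commutes with $\lambda$ and with $\sigma_{1}\cdots\sigma_{h}\in N[1,L]$, so it commutes with $u_{L}$.
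So does $a_{L}^{3}$, as $u_{L}\in N[L,L+1]$.
Therefore $a_{L}$ commutes with $u_{L}$.
Conjugating by $a_{L+1}$, we see that $a'=a_{L+1}^{-1}a_{L}a_{L+1}$ also commutes with $u_{L}=[a_{L},a']$.
Thus $\langle a_{L},a'\rangle$ is nilpotent of class at most two.
Since $(a')^{3}=a_{L}^{3}$, we obtain
\[
u_{L}^{3}=[a_{L}^{3},a']=1,\qquad
y_{L}^{3}=(a_{L}^{-1}a')^{3}=a_{L}^{-3}(a')^{3}u_{L}^{3}=1.
\]
All $y_{k}$ are conjugate to $y_{L}$.

\noindent
{\bf Step 3: $\sigma_{j}=1$ for all $j$}.~
Suppose that $\sigma_{1}=\cdots=\sigma_{j-1}=1$, and let $g=a_{j+1}^{3^{L}}$.
By~\eqref{eq-central} and~\eqref{eq-sigma}, the element $g$ commutes with $e_{j}$, $V_{j}$, $\sigma_{j+1},\ldots,\sigma_{h}$ and $u_{L}$.
By Step~1, it then commutes with $\sigma_{j}$.
As an odd power of $a_{j+1}$, it inverts $y=e_{j}^{-1}y_{j}e_{j}$.
Hence $[y,V_{j}]=[y^{-1},V_{j}]$, which says that $y^{2}$ commutes with $V_{j}$.
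By Step~2, $y$ commutes with $V_{j}$, that is, $\sigma_{j}=1$.
\end{proof}

The next lemma shows that the group has not collapsed too far.

\begin{lemma}
\label{lem-model}
There is a homomorphism $\phi$ from $N$ to some group such that
\begin{enumerate}
\item $\phi(t^{-n}\lambda t^{n})=1$ for all $n\in\Z$,
\item $\phi(t^{-n}v_{*}t^{n})=1$ for all $n\neq 0$, and $\phi(v_{*})$ has order $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Amalgamate $P$ with a copy of $\Q/3\Z$ along each of $\langle p_{1}\rangle,\ldots,\langle p_{5}\rangle$.
We obtain a group $\widehat{P}\supset P$ with homomorphisms $\Q\to\widehat{P}$, $q\mapsto p_{i}^{q}$, which send $1$ to $p_{i}$.
The target of $\phi$ is the semidirect product of the group of all functions $f\colon\Q\to\widehat{P}$ with the group of translations $T(q)$ $(q\in\Q)$, where $f^{T(q)}(\xi)=f(\xi+q)$.

Let $\theta_{k}=(3/2)^{k}$, and let $O$ be the ring of rational numbers with odd denominator.
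For $1\leq i\leq 5$ and $q\in\Q$, define a function $f_{i}^{q}$ by
\[
f_{i}^{q}(i\theta_{10}+\xi)=
\begin{cases}
p_{i}^{q} & \text{if $\xi\in 2^{-i}O$,}\\
p_{i}^{-q} & \text{if $\xi\in 2^{-i-1}O\setminus 2^{-i}O$,}\\
1 & \text{otherwise.}
\end{cases}
\]
It commutes with $T(\theta_{k})$ for $k\leq i$, and is inverted by $T(\theta_{i+1})$.
It is supported in the coset $i\theta_{10}+2^{-6}O$.
These five cosets are disjoint, so all the functions $f_{i}^{q}$ commute with each other.
Define
\[
\phi(a_{k})=T(\theta_{k})\prod_{\max(1,k)\leq i\leq 5}f_{i}^{(2/3)^{i-k}}\qquad(k\in\Z).
\]
The factors on the right commute.
From $3\theta_{k}=2\theta_{k+1}$ and $f_{i}^{3}=1$ we get $\phi(a_{k})^{3}=\phi(a_{k+1})^{2}$, so $\phi$ is a homomorphism.

Conjugation by $\phi(a_{k+1})$ fixes every factor of $\phi(a_{k})$, except that it inverts $f_{k}^{1}$ when $1\leq k\leq 5$.
It follows that $\phi(u_{k})=1$ for all $k$, that $\phi(y_{k})=f_{k}^{-2}=f_{k}^{1}$ for $1\leq k\leq 5$, and that $\phi(y_{k})=1$ for all other $k$.

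Put $F_{i,n}=\phi(t^{-n}z_{i}t^{n})$.
This is trivial unless $1\leq i+n\leq 5$.
In that case $10+n\geq 6$, so $\phi(a_{10+n})=T(\theta_{10+n})$ and
\[
F_{i,n}(\xi)=f_{i+n}^{1}(\xi+i\theta_{10+n}).
\]

Suppose that $n\neq 0$.
The function $F_{i,n}$ is supported in
\[
n\theta_{10}+i(\theta_{10}-\theta_{10+n})+2^{-6}O.
\]
The $2$-adic valuation of $\theta_{10}-\theta_{10+n}$ is at most $-10$, so these cosets are disjoint for $i=1,\ldots,5$.
Hence $F_{1,n},\ldots,F_{5,n}$ commute, and $\phi$ kills the commutators $t^{-n}\rho_{j}(z)t^{n}$ and $t^{-n}v_{*}t^{n}$.

Suppose that $n=0$.
Outside $2^{-i-1}O$ the function $F_{i,0}$ is trivial.
On $2^{-i-1}O$ it takes the values $p_{i}^{\pm1}$, while $F_{i',0}$ is constantly equal to $p_{i'}$ for $i'>i$.
Thus every value of $\phi(\rho_{j}(z))$ is $1$ or $[p_{i(j)}^{\pm1},W_{j}]$, which is also $1$.
This completes the proof of~(1).
In the same way, $\phi(v_{*})$ takes the values $[p_{1}^{\pm1},U_{*}(X)]$ on $2^{-2}O$ and is trivial elsewhere, so it has order $3$.
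\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-group}]
(1) By Lemma~\ref{lem-extract}, the relations~\eqref{eq-rel} hold in $G$ with $z_{i}$ in place of $p_{i}$.
They imply that $p_{1}$ commutes with $W(X)W(X')$ for every word $W$, hence with every conjugate $R_{j}(X)^{W(X)W(X')}=R_{j}(X)^{W(X)}$.
So they imply that $p_{1}$ commutes with $U(X)U'(X)^{-1}$ whenever $U=U'$ in $A$.
In this case $v_{U}=v_{U'}$ in $G$, and we conclude by~\eqref{eq-U}.

(2) Let $\overline{G}=B/K$, where $K=\bigcap_{n\in\Z}t^{n}(\ker\phi)t^{-n}$.
By Lemma~\ref{lem-model}(1) we have $\lambda\in K$, so $\overline{G}$ is a quotient of $G$.
Since $K\subset N$, the element $t$ has infinite order in $\overline{G}$.
Let
\[
c=[t,[t,v_{*}]]=(v_{*}^{t})^{-1}\,v_{*}^{t^{2}}\,(v_{*}^{t})^{-1}\,v_{*}.
\]
By Lemma~\ref{lem-model}(2), each $\phi(t^{-n}ct^{n})$ is a power of $\phi(v_{*})$, and $\phi(c)=\phi(v_{*})$.
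Therefore $c$ has order $3$ in $\overline{G}$.
\end{proof}

%%%%%%%%%% Proof of Theorem %%%%%%%%%%
\section{Proof of Theorem~\ref{th-main}}
\label{sec-proof}
From now on, $a$ is an abbreviation for the word $s^{-1}t$.
Thus $\lambda$, $v_{*}$ and the $v_{j}$ are words in $s$ and $t$.
Let $E_{0}$ be the word diagram
\[
t\xrightarrow{\ a^{2}\ }s\xrightarrow{\ a^{-2}\lambda\ }t .
\]
The relation of the first edge is $ta^{-1}=a^{-2}ta^{2}$, that is, $t^{-1}a^{2}t=a^{3}$.
Modulo this, the relation of the second edge is $[t,\lambda]=1$.
So $G(E_{0})=G$.

For $k\geq 1$ and a word $v$ in $t,s,t_{0}$, we define a word diagram $E_{k}(v)$.
It consists of the two {\em main edges}
\[
t\xrightarrow{\ a^{2}\ }s\xrightarrow{\ a^{-2}\lambda\ }t_{0},
\]
followed by the {\em extra edges}
\[
t_{i-1}\xrightarrow{\ b_{i}\ }x_{i}\xrightarrow{\ b_{i}^{-1}db_{i}\ }x'_{i}\xrightarrow{\ b_{i}^{-1}d^{-1}\ }t_{i}\qquad(i=1,\ldots,k),
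\]
where $t_{k}=t$ and
\[
q=v^{-1}tv,\qquad d=t^{-1}q,\qquad c=[t,d],\qquad b_{i}=x_{i}^{-1}x'_{i}\,c^{-1}.
\]
The labels depend on $v$ only through the subword $q$.
The product of the three labels with index $i$ is freely trivial.
Hence we have the following.
\begin{enumerate}
\item[$(*)$] Whatever word is substituted for $q$, the relations of the extra edges imply $t_{0}=t_{1}=\cdots=t_{k}=t$.
\end{enumerate}

\begin{lemma}
\label{lem-key}
If $v$ and $v'$ are words in $s,t$ which are equal in $G$, then $E_{k}(v)$ and $E_{k}(v')$ are welded isotopic.
Moreover, $E_{k}(1)$ is welded isotopic to $E_{0}$.
\end{lemma}

\begin{proof}
The group $G$ is presented by the generators $t,s,t_{0}$, the two relators of the main edges, and the relator $t^{-1}t_{0}$.
So it suffices to show that $E_{k}(v)$ is welded isotopic to $E_{k}(\rho v)$, where $v$ is a word in $t,s,t_{0}$ and $\rho^{\pm1}$ is a conjugate of one of these three relators by such a word.
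For a relator of a main edge, apply (W3) to each extra edge.

Suppose that $\rho^{\pm1}$ is a conjugate of $t^{-1}t_{0}$.
We cannot apply (W3) directly, because $t_{0}=t$ is derived from the very edges that we wish to change.
We proceed in four steps.

First, use (W2) to split $t$ into $t\xrightarrow{\,1\,}t^{*}$, so that the last extra edge ends at $t$ and the first main edge starts at $t^{*}$.
In each copy of $q=v^{-1}tv$, change the middle letter $t$ into $t^{*}$, and leave all other letters as they are.

Second, change the label of the new edge from $1$ to $\rho$.
This is a move (W3), since $\rho=1$ modulo the relations of the extra edges by $(*)$.

Third, use the relation $t^{*}=t^{\rho}$ of the new edge to replace each $v^{-1}t^{*}v$ by $t^{\rho v}$.
This is one move (W3) for each extra edge.

Finally, $(*)$ holds for the new extra edges, so we can change the label $\rho$ back to $1$ by (W3) and merge $t^{*}$ with $t$ by (W2).
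The result is $E_{k}(\rho v)$.

If $v=1$, then $d$ and $c$ are freely trivial, and so is the label between $x_{i}$ and $x'_{i}$.
After these two vertices are merged, $b_{i}$ is freely trivial too.
Then all extra edges can be removed by (W1) and (W2).
\end{proof}

\begin{lemma}
\label{lem-rank}
For $k\geq 1$ and $m\neq 0$, let $\Gamma$ be the group of the diagram obtained from $E_{k}(v_{*})$ by multiplexing with weight $m$.
Then $2k/7\leq\rank\Gamma\leq k+2$.
\end{lemma}

\begin{proof}
The relations of the extra edges are equivalent to $t_{i}=t$, $x_{i}=t^{b_{i}}$ and $x'_{i}=t^{db_{i}}$.
Add the $b_{i}$ as generators, and eliminate $x_{i}$ and $x'_{i}$.
The defining relation of $b_{i}$ becomes $b_{i}=c^{b_{i}}c^{-1}$, that is, $cb_{i}c^{-1}=b_{i}^{2}$.
The product of all labels is $\lambda$, so Lemma~\ref{lem-root} gives
\begin{equation}
\label{eq-Gamma}
\Gamma=\langle G,\tau,b_{1},\ldots,b_{k}\mid\tau^{m}=t,\ [\tau,\lambda]=1,\ cb_{i}c^{-1}=b_{i}^{2}\ (i=1,\ldots,k)\rangle,
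\end{equation}
where $c=[t,[t,v_{*}]]$.
This group is generated by $a,\tau,b_{1},\ldots,b_{k}$.

For the lower bound, let $\Lambda_{0}$ be the amalgam of $\overline{G}$ with an infinite cyclic group $\langle\tau\rangle$ along $t=\tau^{m}$.
By Proposition~\ref{prop-group}(2), the subgroup $C=\langle c\rangle$ of $\Lambda_{0}$ has order $3$.
Let
\[
\Lambda_{i}=\langle c,b_{i}\mid c^{3}=1,\ cb_{i}c^{-1}=b_{i}^{2}\rangle\cong\Z/7\rtimes\Z/3\qquad(i=1,\ldots,k),
\]
and let $\Lambda$ be the free product of $\Lambda_{0},\Lambda_{1},\ldots,\Lambda_{k}$ amalgamated over $C$.
By~\eqref{eq-Gamma}, $\Lambda$ is a quotient of $\Gamma$.
It remains to show that any generating set $g_{1},\ldots,g_{n}$ of $\Lambda$ satisfies $n\geq 2k/7$.

We use the von Neumann dimension of Hilbert modules for the right action of $\Lambda$ on $\ell^{2}\Lambda$; see~\cite[Section 1.1]{Lu}.
It is additive, the vectors fixed by the left action of a finite subgroup $F$ form a module of dimension $1/|F|$, and the source of an injective bounded equivariant map has dimension at most that of the target.
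For $i\geq 1$, let $\mathcal{H}_{i}$ be the orthogonal complement of the left $\Lambda_{i}$-fixed vectors in the left $C$-fixed vectors.
Its dimension is $1/3-1/21=2/7$.

For $\eta=(\eta_{1},\ldots,\eta_{k})\in\bigoplus_{i}\mathcal{H}_{i}$, put $\delta_{\eta}(g)=0$ for $g\in\Lambda_{0}$, and $\delta_{\eta}(g)=g\eta_{i}-\eta_{i}$ for $g\in\Lambda_{i}$.
These cocycles all vanish on $C$, so they extend to a map $\delta_{\eta}\colon\Lambda\to\ell^{2}\Lambda$ with $\delta_{\eta}(gg')=\delta_{\eta}(g)+g\delta_{\eta}(g')$.
The linear map
\[
\textstyle\bigoplus_{i}\mathcal{H}_{i}\longrightarrow(\ell^{2}\Lambda)^{n},\qquad\eta\longmapsto(\delta_{\eta}(g_{1}),\ldots,\delta_{\eta}(g_{n}))
\]
is bounded and equivariant for the right action.
If $\eta$ is in its kernel, then $\delta_{\eta}=0$, so each $\eta_{i}$ is fixed by $\Lambda_{i}$ and hence is zero.
Comparing dimensions, we obtain $2k/7\leq n$.
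\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $D_{0}=E_{0}$, and let $D_{j}=E_{8^{j}}(v_{*})$ for $j\geq 1$.

(1) Fix $j\geq 1$ and put $k=8^{j}$.
The diagram $E_{k}(v_{n})$ can be computed from $n$.
By Proposition~\ref{prop-group}(1) and Lemma~\ref{lem-key}, it is welded isotopic to $D_{0}$ for $n\in S_{0}$, and to $D_{j}$ for $n\in S_{1}$.
Suppose that $\mathcal{R}$ is a recursive set containing every diagram welded isotopic to $D_{0}$ and none welded isotopic to $D_{j}$.
Then $\{n\mid E_{k}(v_{n})\in\mathcal{R}\}$ is a recursive set which contains $S_{0}$ and is disjoint from $S_{1}$, a contradiction.
For a computable invariant $I$ with $I(D_{j})\neq I(D_{0})$, the set $\{D\mid I(D)=I(D_{0})\}$ would be such a set $\mathcal{R}$.

(2) The word diagram $D_{0}(m)$ has two vertices, so its group has rank at most~$2$.
By Lemma~\ref{lem-rank}, the rank of $G(D_{1}(m))$ is at least $16/7>2$, and for $j\geq 1$
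\[
\rank G(D_{j}(m))\leq 8^{j}+2<\tfrac{2}{7}\cdot 8^{j+1}\leq\rank G(D_{j+1}(m)).\qedhere
\]
\end{proof}

%%%%%%%%%% Examples %%%%%%%%%%
\section{Examples}
For the most familiar invariants, the common value on the knots $D_{j}$ can be found directly.

\begin{example}
Consider a quotient of the group~\eqref{eq-Gamma} which is finite or metabelian.
In the first case, the order of $a$ is prime to $6$, since $a^{2}$ and $a^{3}$ are conjugate, and so every $a_{k}$ is a power of $a$.
In the second case, the $a_{k}$ commute because $a=[a^{2},t]$.
In both cases $\lambda$, $v_{*}$ and $c$ become trivial, and hence so do the $b_{i}$.
Therefore all the groups $G(D_{j}(m))$ have the same finite and metabelian quotients as
\[
\langle a,\tau\mid\tau^{-m}a^{2}\tau^{m}=a^{3}\rangle .
\]
In particular, the Alexander polynomial of $D_{j}(m)$ is $2\tau^{m}-3$ for all $j$.
As it is not symmetric, none of these knots is welded isotopic to a classical one.
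\end{example}

The same phenomenon occurs for any number of components.

\begin{example}
Let $D$ be an ordered $(n-1)$-component virtual link diagram, and let $L_{j}$ be the split union of $D_{j}$ and $D$, with $D_{j}$ as the first component.
By Theorem~\ref{th-main}(1), every computable invariant of welded links is constant on the $L_{j}$.
On the other hand, for any integers $m_{1},\ldots,m_{n}$ with $m_{1}\neq 0$, no two of the ordered links $L_{j}(m_{1},\ldots,m_{n})$ are welded isotopic, since their first components are the knots $D_{j}(m_{1})$.
\end{example}

%%%%%%%%%% References %%%%%%%%%%
\end{document}
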